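# Permutations of near-minimal length in a two-sided cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hohlweg determined the shortest permutations of a given Robinson–Schensted shape. We prove a structure theorem for the permutations whose length exceeds the minimum by $d$, for every shape and every $d$. We deduce the conjecture of Ayyer and Banerjee, which counts these permutations when $d$ is less than the length of the shortest column. We then go beyond the conjectured range. We compute the next coefficient exactly, prove a factorization formula valid for all shapes, and reduce the count for each $d$ to finitely many shapes. We also obtain a formula for the two-sided cells of the affine symmetric group.

## 1. Introduction

For $w\in S_n$, let $\ell(w)$ be its number of inversions. The *type* $\mu(w)$ is the partition formed by the **column** lengths of its Robinson–Schensted shape. The permutations of a given type form a two-sided Kazhdan–Lusztig cell. Put
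$$a(\mu)=\sum_i\binom{\mu_i}{2},\qquad \operatorname{ex}(w)=\ell(w)-a(\mu(w)).$$
We call $\operatorname{ex}(w)$ the *excess* of $w$. Let $N_d(\mu)$ be the number of permutations of type $\mu$ and excess $d$, and let $F_\mu=\sum_d N_d(\mu)q^d$, with $F_\varnothing=1$.

We write $M(\mu)$ for the number of distinct rearrangements of the parts of $\mu$, and $\nu\cup\rho$ for the multiset union of two partitions. For a composition $c$, let $\sigma_c$ be the longest element of the Young subgroup $S_c$. Finally, put
$$(q)_j=\prod_{i=1}^j(1-q^i),\qquad \sum_{d\ge0}p_r(d)q^d=(q)_\infty^{-r}.$$
Thus $p_r(d)$ counts the $r$-coloured partitions of $d$.

### Previous results

Hohlweg [Ho] proved that $\operatorname{ex}(w)\ge0$, and that the permutations of type $\mu$ and excess $0$ are the $\sigma_c$ with $c$ a rearrangement of $\mu$. Han [Ha] gave a combinatorial proof.

Suppose $\mu$ has $k$ parts, the smallest being $m$. Ayyer and Banerjee [AB] proved that
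$$N_d(\mu)\ge M(\mu)\,p_{2k-2}(d)\qquad(d<m).$$
They proved equality for $k=2$ and conjectured it for all $k$. They also asked for results in the range $d\ge m$, where they had none. To my knowledge these are the best previous results. The recent papers [E] and [P] on prescribed shapes concern different questions, namely marginal distributions and integer matrices.

### New results

Throughout, "maximal" means maximal under inclusion.

**Theorem 1 (structure).** *Let $w$ be any permutation, and let $d=\operatorname{ex}(w)$. The maximal decreasing subsequences of $w$ of length at least $d+2$ are pairwise disjoint, and each forms at most $d$ inversions with the rest of $w$. Their lengths, with multiplicity, are exactly the parts of $\mu(w)$ that are at least $d+2$. Deleting them leaves a permutation whose type consists of the remaining parts.*

For $d=0$ this says that $w$ is a union of decreasing subsequences with no inversions between them, which is Hohlweg's characterization.

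**Theorem 2 (the Ayyer–Banerjee conjecture and the next coefficient).** *Let $\mu\vdash n$ have $k$ parts, the smallest being $m$.*

*(a) Let $d<m$. The permutations of type $\mu$ and excess $d$ are exactly the products $g\sigma_ch^{-1}$, where $c$ is a rearrangement of $\mu$ and $g,h$ are minimal length representatives of cosets in $S_n/S_c$ with $\ell(g)+\ell(h)=d$. The triple $(c,g,h)$ is unique, and*
$$N_d(\mu)=M(\mu)\,p_{2k-2}(d).$$

*(b) Let $s$ and $s'$ be the multiplicities of $m$ and $m+1$ in $\mu$. Put $\gamma=2$ if $m=1$ and $\gamma=4$ if $m\ge2$. Then*
$$N_m(\mu)=M(\mu)\left(p_{2k-2}(m)-\frac{\gamma s(s-1)+2ss'}{k}\right).$$

So the conjectured formula remains true at $d=m$ exactly when all the other parts are at least $m+2$. Theorem 2 also gives $N_1(\mu)$ for every $\mu$.

In the next theorem, the shortest column no longer limits the range of $d$.

**Theorem 3 (factorization).** *Let $\mu=\nu\cup\rho$, where $\nu$ has $r\ge1$ parts, all at least $L$, and all parts of $\rho$ are less than $L$. Then*
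$$F_\mu\equiv\frac{M(\nu)}{(q)_\infty^{2r-2}}\sum_{\rho^0\cup\dots\cup\rho^r=\rho}\ \prod_{j=0}^r\frac{F_{\rho^j}}{(q)_{|\rho^j|}^2}\pmod{q^{L-1}}.$$
*The sum is over ordered tuples of possibly empty partitions.*

For example, if $\mu$ has $k\ge 2$ parts, one equal to $m$ and the others at least $L>m$, then
$$F_\mu\equiv \frac{M(\mu)}{(q)_\infty^{2k-4}\,(q)_m^{2}}\pmod{q^{L-1}}.$$

**Theorem 4 (finite determination).** *Let $t_1,t_2,\dots$ be variables, $t_\mu=\prod_i t_{\mu_i}$ and $T=\sum_j t_j$. For each $d\ge0$ there is an integer polynomial $R_d$ such that*
$$\sum_\mu N_d(\mu)\,t_\mu=\frac{R_d(t_1,\dots,t_{d+1},T)}{(1-T)^{d+1}},$$
*where the sum is over all partitions. It can be computed from the numbers $N_e(\kappa)$ with $e\le d$ and $\kappa$ contained in a $(d+1)\times(d+1)$ square.*

The two-sided cells of the affine symmetric group $\widetilde S_n$, $n\ge2$, are also indexed by types $\mu\vdash n$ (see Section 6). Define the excess, $\widetilde N_d(\mu)$ and $\widetilde F_\mu$ in the same way.

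**Theorem 5 (affine cells).** *Let $L$ be a part of $\mu\vdash n$ of multiplicity $b$, and let $\mu^-$ be obtained by deleting one part $L$. Then*
$$\widetilde F_\mu\equiv\frac nb\cdot\frac{F_{\mu^-}}{(q)_\infty^2\,(q)_{n-L}^2}\pmod{q^{L-1}}.$$
*In particular, if $\mu$ has $k$ parts and $d\le\min(\mu_1-2,\mu_k-1)$, then $\widetilde N_d(\mu)=\frac nk M(\mu)\,p_{2k}(d)$.*

**Sharpness.** The thresholds in Theorems 1 and 3 are optimal. For $L\ge2$, the group $S_{L+1}$ has exactly $L$ elements of length $\binom{L+1}2-1$. Each has type $(L,1)$, excess $L-1$, and two overlapping maximal decreasing subsequences of length $L$. Also $N_{L-1}(L,1)=L$, whereas the right side of Theorem 3 is $2/(1-q)^2$, whose coefficient of $q^{L-1}$ is $2L$.

Reversing a permutation transposes its shape and replaces $\ell$ by $\binom n2-\ell$. So Theorems 1–4 also describe the elements of near-maximal length.

## 2. Long columns and isolated cliques

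Let $G=(V,E)$ be the comparability graph of a finite poset. Its induced subgraphs are again comparability graphs. Let $\alpha_j(G)$ be the largest size of a union of $j$ independent sets.

**Greene's theorem** [G1, G2]. *There is a partition $\mu=\mu(G)$ of $|V|$ such that, for all $j\ge 1$, the largest size of a union of $j$ cliques is $\mu_1+\dots+\mu_j$, and*
$$\alpha_j(G)=\sum_i\min(j,\mu_i).$$
*If $G_w$ is the graph on the points $(i,w(i))$ whose edges are the inversions of $w$, then $G_w$ is a comparability graph and $\mu(G_w)=\mu(w)$.*

The cliques of $G_w$ are the decreasing subsequences of $w$. The numbers $\alpha_j(G)$ determine $\mu(G)$, and $\mu(G)$ has $\alpha_1(G)$ parts. The partition of a disjoint union of graphs is the union of their partitions. Moreover,
$$a(\mu(G))=\sum_{j\ge1}\bigl(|V|-\alpha_j(G)\bigr).\tag{1}$$
Put $\varepsilon(G)=|E|-a(\mu(G))$, so that $\varepsilon(G_w)=\operatorname{ex}(w)$.

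We use the colours $0,1,2,\dots$. The *cost* of a proper colouring $f$ is $\sum_x f(x)$. The standard greedy procedure gives each successive vertex the least available colour. This colour is at most the number of its neighbours already coloured. So extending a colouring greedily raises the cost by at most the number of new edges.

**Lemma 2.1.** *Every proper colouring of $G$ has cost at least $a(\mu(G))$. Hence $\varepsilon(G)\ge0$. If $G$ is connected and $\mu(G)$ has $k$ parts, then $\varepsilon(G)\ge k-1$.*

*Proof.* The vertices of colour less than $j$ form a union of $j$ independent sets. Thus $|V|-\alpha_j\le\#\{x:f(x)\ge j\}$. Summing over $j$ and using (1) gives the first claim. A greedy colouring has cost at most $|E|$, which gives the second.

If $G$ is connected, order its vertices so that each except the first has an earlier neighbour. Let $\beta(x)$ be the number of earlier neighbours of $x$. Greedy colouring in this order shows that $|V|-\alpha_j\le\#\{x:\beta(x)\ge j\}$. For $j=1$ the two sides are $|V|-k$ and $|V|-1$. Summing over $j$ gives $a(\mu(G))\le|E|-(k-1)$. ∎

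**Lemma 2.2.** *If fewer than $\max(i,j)$ cells of an $i\times j$ array are forbidden, then there are $\min(i,j)$ allowed cells with no two in the same row or column.*

*Proof.* Suppose $i\le j$. For $c\in\mathbb Z/j$, the $j$ cyclic diagonals $\{(x,\,x+c\bmod j):1\le x\le i\}$ are disjoint. So one of them contains no forbidden cell. ∎

For a clique $A$, let $e(A)$ be the number of edges with exactly one end in $A$. Call $A$ *isolated* if $e(A)<|A|$. The term comes from the literature on clique enumeration [IIO]. A *core* of $A$ is a vertex of $A$ with no neighbour outside $A$. An isolated clique has a core, and is therefore a maximal clique.

**Lemma 2.3.** *If $A$ is an isolated clique, then*
$$\mu(G)=\mu(G-A)\cup(|A|),\qquad \varepsilon(G)=\varepsilon(G-A)+e(A).$$

*Proof.* Clearly $\alpha_j(G)\le\alpha_j(G-A)+\min(j,|A|)$. For the reverse inequality, properly colour $\alpha_j(G-A)$ vertices of $G-A$ with $j$ colours. Forbid the pair $(x,c)$ if $x\in A$ has a neighbour of colour $c$. At most $e(A)<|A|$ pairs are forbidden. By Lemma 2.2, the colouring extends to $\min(j,|A|)$ vertices of $A$. This proves the first formula, and the second follows by counting edges. ∎

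The next lemma is the main step.

**Lemma 2.4.** *If $A$ is a maximal clique of size $L$ and $e(A)\ge L-1$, then $\varepsilon(G)\ge L-1$.*

*Proof.* We may assume $L\ge2$. By Lemma 2.1 it suffices to find a proper colouring of cost at most $|E|-(L-1)$.

Select vertices outside $A$ one at a time, and stop as soon as the selected vertices send at least $L-1$ edges to $A$. Let $y$ be the last vertex selected, and let $B$ be the set of earlier ones. Then $B$ sends $e_0\le L-2$ edges to $A$. Let $\delta_A$ and $\delta_B$ be the numbers of neighbours of $y$ in $A$ and in $B$, and put
$$t=e_0+\delta_A-(L-1)\ge0.$$

Colour $B$ greedily. Forbid $(x,c)$ if $x\in A$ has a neighbour in $B$ of colour $c$. At most $e_0$ pairs are forbidden.

Among the colours $0,\dots,\delta_B+t$, choose a set $C$ of $t+1$ colours not used on the neighbours of $y$ in $B$. Let $A'$ be the set of non-neighbours of $y$ in $A$. Since $A$ is maximal, $|A'|=L-\delta_A\ge1$. Therefore
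$$|A'\times C|=(L-\delta_A)(t+1)\ge L-\delta_A+t=e_0+1.$$
So some pair $(x,c)\in A'\times C$ is allowed. Give $y$ the colour $c$.

Now colour $A$ bijectively with $0,\dots,L-1$, avoiding forbidden pairs, as follows.

- If $c\ge L$, apply Lemma 2.2 to the $L\times L$ array of vertices and colours.
- If $c<L$, give $x$ the colour $c$ and apply Lemma 2.2 to the remaining $(L-1)\times(L-1)$ array. This is possible because $e_0<L-1$.

In both cases no neighbour of $y$ has colour $c$. So we have properly coloured the subgraph $H$ induced on $A\cup B\cup\{y\}$, at cost at most
$$|E(G[B])|+\delta_B+t+\binom L2=|E(H)|-(L-1).$$
Extend this colouring greedily to $G$. ∎

**Proposition 2.5.** *Suppose $\varepsilon(G)\le d$. The maximal cliques $A$ with $|A|\ge d+2$ satisfy $e(A)\le d$ and are pairwise disjoint. Their sizes are the parts of $\mu(G)$ that are at least $d+2$. Deleting them leaves a graph whose partition consists of the remaining parts.*

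*Proof.* For such a clique, Lemma 2.4 gives $e(A)\le|A|-2$. Thus $A$ is isolated, and Lemmas 2.3 and 2.1 give $e(A)\le d$.

Suppose two distinct such cliques $A,A'$ share $i\ge1$ vertices. By maximality, $i<|A'|$. Then
$$e(A)\ge i(|A'|-i)\ge|A'|-1>d,$$
a contradiction.

Delete these cliques one at a time. Each remains isolated until it is deleted, so by Lemma 2.3 each deletion removes the corresponding part. The remaining graph has no clique of size $d+2$, since such a clique would lie in one of the deleted ones. So all its parts are at most $d+1$. ∎

Taking $G=G_w$ proves **Theorem 1**.

## 3. Block systems

Identify $w$ with its set of points. Write $x<x'$ if $x$ is smaller than $x'$ in both coordinates. Two distinct points are either comparable for $<$ or form an inversion.

A *block system* on $w$ is a partition of its points into blocks $X_0,X_1,\dots,X_{2r}$ such that the odd-indexed blocks are nonempty decreasing subsequences. The even-indexed blocks are arbitrary and may be empty. The *label* of a point is the index of its block. A *cross edge* is an inversion of $w$ between different blocks.

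Let $u$ be the word of labels read from left to right, and $v$ the word of labels read from bottom to top. Let $\pi_j$ be the permutation pattern of $X_{2j}$. The data $(u,v,\pi_0,\dots,\pi_r)$ determine $w$ and the system. Conversely, any two words of the same content containing every odd label, together with any patterns of the appropriate sizes, arise in this way.

Two points in different blocks form a cross edge exactly when they form an inversion in just one of $u,v$. They form an inversion in both words exactly when the point with the larger label is the smaller for $<$. Call the system *monotone* if the latter never happens. A monotone system has $\operatorname{inv}u+\operatorname{inv}v$ cross edges, so
$$\ell(w)=\sum_{i\text{ odd}}\binom{|X_i|}2+\sum_j\ell(\pi_j)+\operatorname{inv}u+\operatorname{inv}v.\tag{2}$$

We will use MacMahon's formula: the sum of $q^{\operatorname{inv}u}$ over the words of length $n$ and content $(n_0,n_1,\dots)$ is $(q)_n/\prod_i(q)_{n_i}$.

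**Lemma 3.1.** *Suppose every odd block has at least $L$ points and $\operatorname{inv}u+\operatorname{inv}v\le L$. Then the system is monotone, and no cross edge joins two even blocks.*

*Proof.* Let $x\in X_i$ and $x'\in X_j$ with $i<j$.

Suppose $i,j$ are even and $x,x'$ form an inversion in one of the words. Every point of $X_{i+1}$ then forms an inversion of that word with $x$ or with $x'$. This gives at least $L+1$ inversions, which is impossible.

Suppose $i$ is odd and $x'<x$. Since $X_i$ is decreasing, no $z\in X_i$ satisfies $z<x'$. So each $z\in X_i$ forms an inversion with $x'$ in at least one word, and $x$ does so in both. Again there are at least $L+1$ inversions. The case of odd $j$ is symmetric. ∎

**Lemma 3.2.** *Let $A_1,\dots,A_r$ be disjoint decreasing subsequences, each having a core. There is a unique monotone block system whose odd blocks are these subsequences, in some order. In this system no cross edge joins two even blocks.*

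*Proof.* Choose cores $z_t\in A_t$. Every point outside $A_t$ is comparable with $z_t$, so we may number the subsequences so that $z_1<\dots<z_r$. Monotonicity forces $A_t$ to have label $2t-1$. It also forces a point outside all the $A_t$ to have label $2j$, where $j$ is the number of $z_t$ smaller than it. This proves uniqueness.

Define the labels in this way. We claim that points of label greater than $2t-1$ are larger than $z_t$, and points of label less than $2t-1$ are smaller than $z_t$. For even labels this holds by definition. If $x\in A_s$ with $s>t$, then $x<z_t$ would give $x<z_s$, which is impossible in the decreasing sequence $A_s$. The case $s<t$ is symmetric.

In particular, points of different even blocks are comparable, in the order of their labels. Now suppose $x'<x$ and $x'$ has the larger label. Then one of the two labels is odd. If $x\in A_t$, the claim gives $z_t<x'<x$. If $x'\in A_t$, it gives $x'<x<z_t$. Both contradict the fact that $A_t$ is decreasing. ∎

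## 4. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Fix $d\le L-2$. We show that the permutations of type $\mu$ and excess $d$ correspond bijectively to the data $(u,v,\pi_0,\dots,\pi_r)$ whose odd block sizes are a rearrangement of $\nu$ and which satisfy
$$\bigcup_j\mu(\pi_j)=\rho,\qquad \operatorname{inv}u+\operatorname{inv}v+\sum_j\operatorname{ex}(\pi_j)=d.\tag{3}$$

Let $w$ have type $\mu$ and excess $d$. By Theorem 1, its maximal decreasing subsequences of length at least $L$ are disjoint and isolated, and their lengths form $\nu$. Lemma 3.2 gives a unique monotone system with these odd blocks. Deleting the odd blocks from $G_w$ leaves the disjoint union of the graphs $G_{\pi_j}$. Lemma 2.3 and (2) now give (3).

Conversely, take data as above. Excesses are nonnegative, so $\operatorname{inv}u+\operatorname{inv}v\le d$ and Lemma 3.1 applies. There are at most $d$ cross edges, so the odd blocks are isolated. Lemma 2.3 and (2) show that the resulting permutation has type $\mu$ and excess $d$. By Theorem 1 it has exactly $r$ maximal decreasing subsequences of length at least $L$. These must be the odd blocks, so the two constructions are mutually inverse.

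By MacMahon's formula, with $n=|\mu|$, the number $N_d(\mu)$ is the coefficient of $q^d$ in
$$M(\nu)\sum_{\rho^0\cup\dots\cup\rho^r=\rho}\left(\frac{(q)_n}{\prod_i(q)_{\nu_i}\prod_j(q)_{|\rho^j|}}\right)^{2}\prod_jF_{\rho^j}.$$
Finally, $(q)_n$ and each $(q)_{\nu_i}$ are congruent to $(q)_\infty$ modulo $q^{L+1}$. ∎

**Proof of Theorem 4.** Put $\mathcal F=\sum_\mu F_\mu t_\mu$. Every permutation is uniquely a direct sum of indecomposable permutations, which correspond to the components of its inversion graph. Under direct sums, types combine by union and excesses add. Hence
$$\mathcal F=\frac1{1-I},\qquad I=\sum_{w\text{ indecomposable}}q^{\operatorname{ex}(w)}t_{\mu(w)}=\sum_{e\ge0}q^eI_e.$$
Give each $t_j$ degree one. By Lemma 2.1, $I_e$ has degree at most $e+1$. In particular $I_0=T$.

Put $T'=T-t_1-\dots-t_{d+1}$. Define
$$\mathcal F_0=\sum_\rho F_\rho t_\rho,\qquad \mathcal E=\sum_\rho \frac{F_\rho t_\rho}{(q)_{|\rho|}^2},$$
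where both sums are over the partitions with all parts at most $d+1$. Theorem 3 with $L=d+2$ gives
$$\mathcal F\equiv\mathcal F_0+\sum_{r\ge1}\frac{(T')^r\,\mathcal E^{r+1}}{(q)_\infty^{2r-2}}\pmod{q^{d+1}}.\tag{4}$$
Since $I=1-1/\mathcal F$, each of $I_1,\dots,I_d$ is an integer power series in $t_1,\dots,t_{d+1},T'$. By the degree bound it is a polynomial of degree at most $d+1$. To compute it from (4), one needs only the $F_\rho$ modulo $q^{d+1}$ for which $\rho$ has at most $d+1$ parts, each at most $d+1$.

The theorem follows by taking the coefficient of $q^d$ in
$$\mathcal F=\sum_{j\ge0}\frac{(I-T)^j}{(1-T)^{j+1}},$$
to which only the terms with $j\le d$ contribute. ∎

## 5. Proof of Theorem 2

Fix $d\le m$. Let $\mathcal D$ be the set of permutations equipped with a block system such that

- the even blocks are empty;
- the sizes of the odd blocks are a rearrangement of $\mu$;
- $\operatorname{inv}u+\operatorname{inv}v=d$.

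We call such a system a *decomposition* and ignore its empty blocks. By MacMahon's formula, and because $(q)_j\equiv(q)_\infty\pmod{q^{m+1}}$ for $j\ge m$,
$$|\mathcal D|=M(\mu)\,p_{2k-2}(d).\tag{5}$$
By Lemma 3.1, every decomposition is monotone. So it has exactly $d$ cross edges, and its permutation has length $a(\mu)+d$.

We will also use the following count. The number of rearrangements of $\mu$ with a marked pair of consecutive entries $(m,m)$ is $M(\mu)s(s-1)/k$. With a marked consecutive pair $(m,m+1)$ it is $M(\mu)ss'/k$. Indeed, there are $k-1$ positions for the pair, and at each position the proportions of suitable rearrangements are $\frac{s(s-1)}{k(k-1)}$ and $\frac{ss'}{k(k-1)}$. For $k=1$ both counts are zero.

### Step 1. Every permutation of type $\mu$ and excess $d$ has a decomposition

Apply Theorem 1 and Lemma 3.2 to the maximal decreasing subsequences of length at least $d+2$. If there are none, take a single even block.

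Consider a nonempty even block, of type $\kappa$ with $j$ parts. Each part of $\kappa$ is at least $m\ge d$ and at most $d+1$. So the parts differ by at most one, and $\kappa$ is the least partition in dominance order among the partitions of $|\kappa|$ with at most $j$ parts.

Let $D_i$ be the set of points of this block at which the longest increasing subsequence of the block ending there has length $i$. Then $D_1,\dots,D_j$ are decreasing and partition the block. By Greene's theorem, the partition formed by their sizes is dominated by $\kappa$. It therefore equals $\kappa$.

Replace each nonempty even block by its $D_1,\dots,D_j$, in this order, and relabel. The resulting system is monotone, and its block sizes rearrange $\mu$. By (2) it is a decomposition.

### Step 2. Decompositions whose permutation does not have type $\mu$

If at most one block is not isolated, deleting the isolated blocks by Lemma 2.3 shows that the type is $\mu$.

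Suppose instead that two blocks $X,Y$ are not isolated, with $X$ the earlier one. From
$$d\ge e(X)\ge|X|\ge m\ge d$$
and the same inequalities for $Y$, we get $d=m=|X|=|Y|$, and all cross edges join $X$ to $Y$. The two blocks are consecutive, since a word inversion between them would force a word inversion involving any block in between.

The other blocks are components of the inversion graph. So the type is wrong exactly when $X\cup Y$ does not have type $(m,m)$, that is, when it contains a clique of size $m+1$. Such a clique with $i$ points in $X$ uses $i(m+1-i)$ cross edges, so $i\in\{1,m\}$. Thus the type is wrong exactly when the cross edges join one point of one block to every point of the other.

If $m=1$ there are two possibilities, as the single inversion lies in $u$ or in $v$.

Let $m\ge2$. If $u$ has an inversion, then the rightmost point of $X$ and the leftmost point of $Y$ form one. If $v$ has an inversion, then the highest (leftmost) point of $X$ and the lowest (rightmost) point of $Y$ form one. These two edges are disjoint, so only one of the words can have inversions. Writing $X,Y$ also for the labels, its restriction to these two letters is $YX^mY^{m-1}$ or $X^{m-1}Y^mX$. This gives four possibilities, and each has the wrong type.

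Hence no element of $\mathcal D$ has the wrong type if $d<m$. If $d=m$, the number that do is
$$\gamma M(\mu)s(s-1)/k.\tag{6}$$

### Step 3. Permutations of type $\mu$ with more than one decomposition

Let $w$ have type $\mu$ and two distinct decompositions $\mathcal X,\mathcal Y$. Since $\alpha_1(G_w)=k$, the graph cannot be covered by $k-1$ cliques. So the union of two blocks of a decomposition is never a clique. In particular, any two blocks contain a pair of comparable points, and monotonicity determines their order. Thus $\mathcal X$ and $\mathcal Y$ differ as set partitions.

Call a block of $\mathcal Y$ *mixed* if it is not contained in a block of $\mathcal X$. Let $j$ be the number of mixed blocks. The $k-j$ unmixed blocks lie in distinct blocks of $\mathcal X$. Consequently $j\ge1$, and the mixed blocks together contain the other $j$ blocks of $\mathcal X$.

A mixed block $Y$ contains at least $|Y|-1\ge\max(m-1,1)$ cross edges of $\mathcal X$. There are only $d\le m$ of these. So either $j=1$, or $j=d=m=2$.

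In the second case, both mixed blocks have two points. Their union is a component that is a 4-cycle, so it has pattern $3412$. This pattern has two partitions into decreasing pairs, $\{31,42\}$ and $\{32,41\}$. The second admits no monotone order, because of the increasing pairs $34$ and $12$. So this case does not occur.

Thus there is one mixed block $Y$, and it properly contains a block $X$ of $\mathcal X$. It contains at least $|X|\cdot|Y\setminus X|$ cross edges of $\mathcal X$. Hence $d=m=|X|$ and $Y=X\cup\{z\}$, and all cross edges join $z$ to $X$.

Let $X'$ be the block of $\mathcal X$ containing $z$. Then $\mathcal Y$ is obtained by moving $z$ from $X'$ to $X$. Comparing block sizes gives $|X'|=m+1$. So one component of $G_w$ consists of two cliques of size $m+1$ sharing the single vertex $z$, and all the other components are cliques.

In the special component, the points other than $z$ have pattern $\sigma_{(m,m)}$, and each is northwest or southeast of $z$. If both kinds occurred, their inversion graph would be connected, which it is not. So $z$ is either the first and highest point of the component or its last and lowest point. This gives exactly two patterns.

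Conversely, take any direct sum of one of these two patterns with decreasing permutations whose sizes are the remaining parts of $\mu$. It has exactly two decompositions, according to which of the two cliques receives $z$. It has type $\mu$ by Step 2.

Hence decompositions are unique if $d<m$. If $d=m$, exactly
$$2M(\mu)ss'/k\tag{7}$$
permutations of type $\mu$ and excess $d$ have two decompositions, and all the others have one.

### Conclusion

For $d=m$, subtracting (6) and (7) from (5) proves (b).

For $d<m$, the three steps give a bijection from $\mathcal D$ onto the permutations of type $\mu$ and excess $d$. Given a decomposition with block sizes $c$, let $h$ map the $i$-th interval of $c$ increasingly onto the positions of the $i$-th block. Define $g$ in the same way using values. Then $w=g\sigma_ch^{-1}$, with $\ell(h)=\operatorname{inv}u$ and $\ell(g)=\operatorname{inv}v$. This is the usual bijection between words of content $c$ and minimal coset representatives, so (a) follows. ∎

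## 6. Affine cells

The group $\widetilde S_n$ consists of the bijections $w:\mathbb Z\to\mathbb Z$ satisfying
$$w(i+n)=w(i)+n,\qquad \sum_{i=1}^n(w(i)-i)=0.$$
The translation $\tau$ by $(n,n)$ acts on the points of $w$. The Coxeter length $\ell(w)$ is the number of $\tau$-orbits of inversions, and Bott's formula states that
$$\sum_{w\in\widetilde S_n}q^{\ell(w)}=\frac{1-q^n}{(1-q)^n}.$$
See [BB, §§7.1, 8.3].

Say that one orbit of points precedes another if some point of the first is northwest of some point of the second. This is a partial order on the $n$ orbits, known as the Shi poset. Its chains are exactly the images of decreasing subsequences, as one sees by choosing representatives successively. Let $G_w$ be its comparability graph, and put $\mu(w)=\mu(G_w)$. By the theorem of Shi and Lusztig [S, L], the fibres of $w\mapsto\mu(w)$ are the two-sided cells of $\widetilde S_n$.

Several orbits of inversions may give the same edge of $G_w$. Thus we have only the inequality $\varepsilon(G_w)\le\operatorname{ex}(w)$, but this suffices for Proposition 2.5.

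**Proof of Theorem 5.** Fix $d\le L-2$. We count the pairs $(w,A)$ in which $w$ has type $\mu$ and excess $d$, and $A$ is a maximal clique of $G_w$ of size $L$. By Proposition 2.5 there are $b\widetilde N_d(\mu)$ such pairs, and $A$ is always isolated.

*A lift of $A$ has a core.* Lift $A$ to a decreasing subsequence $\widehat A=\{x_1,\dots,x_L\}$, listed from left to right. By Lemmas 2.3 and 2.1, $G_w-A$ has at least $a(\mu^-)$ edges. The pairs inside $\widehat A$ give $\binom L2$ further orbits of inversions. So the inversions between $\widehat A$ and its complement lie in at most $d$ orbits.

Suppose every $x_i$ forms an inversion with a point outside $\widehat A$. Let $j$ be the largest index such that $x_j$ is northwest of an outside point $y$, with $j=0$ if there is none. If $j<L$, then $x_{j+1}$ is southeast of an outside point $y'$. We obtain $L$ inversions
$$\{x_i,y\}\quad(i\le j),\qquad\{x_i,y'\}\quad(i>j).$$
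Points in the same orbit never form an inversion. So the $x_i$ lie in distinct orbits, and no two pairs from the same family are translates of each other. If $\{x_i,y\}$ is a translate of $\{x_{i'},y'\}$, then $x_i$ lies in the orbit of $y'$ and $x_{i'}$ lies in the orbit of $y$. This determines $i$ and $i'$. Hence the $L$ inversions lie in at least $L-1>d$ orbits, a contradiction.

So some $z\in\widehat A$ forms no inversion with any point outside $\widehat A$. Any other lift of $A$ has a translate containing $z$, and that translate must equal $\widehat A$. The lift is therefore unique up to $\tau$.

*Periodic block systems.* Consider block systems $(X_i)_{i\in\mathbb Z}$ with $\tau X_i=X_{i+2}$ whose odd blocks have size $L$. The even blocks then have a common pattern $\pi\in S_{n-L}$. The label words are maps $u,v:\mathbb Z\to\mathbb Z$ with $u(i+n)=u(i)+2$ and $v(i+n)=v(i)+2$. Each odd letter occurs $L$ times and each even letter $n-L$ times. We count inversions of these words modulo translation by $n$. For a monotone system, (2) becomes
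$$\ell(w)=\binom L2+\ell(\pi)+\operatorname{inv}u+\operatorname{inv}v.\tag{8}$$

Lemma 3.1 remains valid, because the distinct pairs counted in its proof lie in distinct orbits. In its first case, one pair has no point of odd label, and each other pair has exactly one, these being distinct points of $X_{i+1}$. In its second case, all the pairs have the same two labels, whereas $\tau$ shifts labels.

The proof of Lemma 3.2 applies to the disjoint subsequences $\tau^t\widehat A$ and their cores $\tau^tz$, for $t\in\mathbb Z$. It gives a unique monotone system with these odd blocks and with $X_1=\widehat A$. This system is periodic, and no cross edge joins two even blocks. Thus $G_w-A\cong G_\pi$, and Lemma 2.3 and (8) give
$$\mu(\pi)=\mu^-,\qquad \operatorname{ex}(\pi)+\operatorname{inv}u+\operatorname{inv}v=d.\tag{9}$$

Conversely, a triple $(u,v,\pi)$ satisfying (9) defines a bijection $w$ with $w(i+n)=w(i)+n$. By Lemma 3.1 its system is monotone, and the image $A$ of $X_1$ satisfies $G_w-A\cong G_\pi$. Also $e(A)\le d$, so $A$ is isolated and hence maximal. Lemma 2.3 and (8) show that $w$ has type $\mu$ and excess $d$.

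The pairs $(w,A)$ therefore correspond to the triples satisfying (9) for which $w\in\widetilde S_n$, taken modulo simultaneous shifts of $u$ and $v$ by $n$ places.

*Counting.* Shifting $v$ by one place adds $\pm1$ to every value of $w$. Since $\sum_{i=1}^n(w(i)-i)$ is a multiple of $n$, exactly one shift of $v$ gives $w\in\widetilde S_n$. Shifts act freely on the words, so each shift class of $u$ splits into $n$ classes modulo shifts by $n$. Let $U=\sum q^{\operatorname{inv}u}$, summed over the shift classes. Then
$$b\widetilde N_d(\mu)=[q^d]\;nU^2F_{\mu^-}.$$

Let $u_0$ be the weakly increasing word with $u_0^{-1}(1)=\{1,\dots,L\}$. Each word $u$ is uniquely $u_0\circ g$, where $g$ is a bijection with $g(i+n)=g(i)+n$ that is increasing on each fibre of $u$. The inversions of $g$ are those of $u$, and exactly one shift of $u$ has $g\in\widetilde S_n$. These $g$ are the minimal coset representatives for the parabolic subgroup $S_L\times S_{n-L}$. Dividing Bott's series by the length generating function $(q)_L(q)_{n-L}/(1-q)^n$ of this subgroup gives
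$$U=\frac{1-q^n}{(q)_L(q)_{n-L}}\equiv\frac1{(q)_\infty(q)_{n-L}}\pmod{q^{L-1}}.$$
This proves the congruence in Theorem 5.

For the last assertion take $L=\mu_1$. The case $k=1$ is immediate. For $k\ge2$, apply Theorem 2(a) to $\mu^-$, and use $M(\mu^-)=bM(\mu)/k$ and $n-L\ge\mu_k$. ∎

## References

[AB] A. Ayyer and N. Banerjee, *The number of inversions of permutations with fixed shape*, Enumer. Combin. Appl. 2:4 (2022), Article S4PP1; arXiv:1712.10122.

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[E] W. Q. Erickson, *Explicit marginal distributions for permutations with prescribed Robinson–Schensted shape*, arXiv:2605.00378.

[G1] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974), 254–265.

[G2] C. Greene, *Some partitions associated with a partially ordered set*, J. Combin. Theory Ser. A 20 (1976), 69–79.

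[Ha] G.-N. Han, combinatorial proof of Hohlweg's theorem (2005), cited as reported in [AB] and [P].

[Ho] C. Hohlweg, *Minimal and maximal elements in two-sided cells of $S_n$ and Robinson–Schensted correspondence*, arXiv:math/0304059.

[IIO] H. Ito, K. Iwama and T. Osumi, *Linear-time enumeration of isolated cliques*, in Algorithms – ESA 2005, Springer, 2005.

[L] G. Lusztig, *The two-sided cells of the affine Weyl group of type $\tilde A_n$*, in Infinite-Dimensional Groups with Applications, Springer, 1985.

[P] N. Pahuja, *Minimal inversions in integer matrices of fixed RSK shape*, arXiv:2602.14931.

[S] J.-Y. Shi, *The Kazhdan–Lusztig Cells in Certain Affine Weyl Groups*, Lecture Notes in Mathematics 1179, Springer, 1986.
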